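\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1} }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the Time/Space Tradeoff for Hash Tables Without Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hash table can perform updates in time $O(k)$ and queries in time $O(1)$ while wasting $O(\log^{(k)} n)$ bits per key, and this tradeoff is known to be optimal. For tables that store keys without values, however, the known lower bound applies only if queries are fast and deletions are supported. This leaves open whether the tradeoff is a cost of searching a compressed set or a cost of merely maintaining one.

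We show that insertions alone force the entire tradeoff. Any algorithm that keeps a growing set within $O(\log^{(k)} n)$ bits per key of its entropy must make $\Omega(k)$ cell probes per insertion, even if it never deletes a key or answers a query. With $r<1$ wasted bits per key, the bound becomes $\Omega(\log^* n+\log r^{-1})$. These bounds apply to every resizable succinct data structure that stores a set, and they tolerate errors.

We also show that growth is the true source of the cost. If the capacity is fixed, and queries may be slow and may fail with small probability, then insertions and deletions can be made exponentially faster. We achieve $O(\log k)$ probes per update with $O(\log^{(k)} n+\log\log k)$ wasted bits per key.
\end{abstract}

\section{Introduction}

A \defn{hash table} maintains a set of keys from a universe $[U]$ under insertions, deletions, and membership queries. A table that holds $n$ keys in
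$$\log\binom{U}{n}+rn$$
bits is said to have $r$ \defn{wasted bits per key}. The table is \defn{resizable} if $n$ here is the current number of keys, and it has \defn{fixed capacity} if $n$ is an upper bound chosen in advance.

The tradeoff between $r$ and running time is now well understood when all operations must be fast. Improving on the $r=O(\log\log n)$ of Raman and Rao \cite{RR03}, Bender, Farach-Colton, Kuszmaul, Kuszmaul, and Liu \cite{BFKKL22} gave a resizable table with $O(1)$-time queries, $O(k)$-time updates, and $r=O(\log^{(k)} n)$, for every $k\le\log^* n$. Li, Liang, Yu, and Zhou \cite{LLYZ23} proved a matching cell-probe lower bound for $U=n^{1+\Theta(1)}$: insertions, deletions, \emph{or} queries must take time $\Omega(k)$. For $r<1$ they proved a bound of $\Omega(\log r^{-1})$, which is tight (together with the $\log^* n$ term) for $r\ge 1/\operatorname{polylog} n$ \cite{LLYZ24}, and which has since been extended to large universes \cite{DAm26}.

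These results do not say which operations are responsible. When keys carry sufficiently long values, the lower bound of \cite{LLYZ23} holds for updates regardless of query time. When the table stores only keys, the proof uses queries to recover keys from memory, and it gives nothing if queries are very slow. In both cases the hard instance alternates deletions with insertions. For open addressing, removing deletions is known to remove the tradeoff \cite{FKK26}. One might hope for the same here, especially for a table that is rarely queried.

\paragraph{Insertions alone force the tradeoff.}
Our main result rules this out. Consider an algorithm whose only task is to accept keys one at a time, while keeping an encoding of the current set with $r$ wasted bits per key. It performs no deletions and answers no queries, and decoding may take unlimited time. We prove that, for every $U\ge n^{1+\Omega(1)}$ and $r\ge 1/n$, it must spend
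$$\Omega\left(\log^* n-\log^* r+\log^+ r^{-1}\right)$$
expected amortized time per insertion, where $\log^+x=\max(0,\log x)$. For $r=O(\log^{(k)} n)$ this is $\Omega(k)$, which is tight. Thus the table of \cite{BFKKL22} supports deletions and constant-time queries at no asymptotic cost beyond that of writing the set down.

Since no query is involved, the bound applies to every resizable structure whose memory determines a set of keys, including priority queues, predecessor structures, point sets, and edge sets of sparse graphs. It also has a stronger form, in which $r$ is replaced by the number of bits per key that the memory retains about the past. For example, a constant-time structure whose space is within a $1+o(1)$ factor of optimal must retain $\omega(1)$ such bits per key.

\paragraph{Without growth, updates can be exponentially faster.}
It is natural to expect the same lower bound for a full, fixed-capacity table that undergoes deletions and insertions. We show that it fails there. For $U=n^{1+\Theta(1)}$ and $4\le k\le \log^* n$, we construct a fixed-capacity table with update time $O(\log k)$ and
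$$O(\log^{(k)} n+\log\log k)$$
wasted bits per key. At $k=\log^* n$, updates take time $O(\log\log^* n)$, whereas a resizable table with the same waste needs $\Omega(\log^* n)$. Queries read the whole memory and report failure with probability $O(1/n)$. Our lower bound permits both of these relaxations, so the two results separate the two kinds of table.

\paragraph{What is not settled.}
The second result is a cell-probe separation and not a practical table. We do not determine the optimal update time at fixed capacity, or whether the speedup is possible with queries that never fail. For $r<1$, we do not give a resizable table that matches our lower bound.

\section{Overview of Results and Techniques}

\subsection{Why growth is expensive}

A succinct encoding has little room to record the order in which its keys arrived. Consider a window of insertions that is long enough for the final memory to say little about which keys came in its first half. We show that there are then two executions of the window, with \emph{identical} initial and final memories, whose first halves insert almost disjoint sets of keys.

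Suppose that, in each execution, the two halves touch different cells. Let $W$ be the set of cells that the first half touches in both executions. The final contents of $W$ can be computed from what the first half sees in either execution. The two first halves see different keys, so the only information they share is the initial contents of $W$. But $W$ includes the cells that were added to memory during the first half, and these started out blank. So $W$ ends up holding less information than it has room for, which a succinct encoding cannot afford. It follows that the two halves must touch many common cells. Summing over time scales gives the lower bound.

The summation is the information-transfer method of P\v{a}tra\c{s}cu and Demaine \cite{PD06}. The choice of scales, and the observation that the memory has low entropy given the set, come from \cite{LLYZ23}. That paper also compares two executions, but it reaches its contradiction by recovering deleted data. Our new steps are the coupling with identical endpoints and the shared-information argument, which recovers nothing.

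\subsection{Why deletions need not be}

The argument above relies on new space appearing in specific cells. The space freed by a deletion need not have any location. Suppose that each key is added into $d$ random cells, as in an invertible Bloom lookup table \cite{GM11}, and that the load is so high that almost no key can be decoded locally. Subtracting a key then frees capacity that is spread over the whole array, and any later insertion can use it without moving anything.

Such a sketch is not succinct on its own, since about an $e^{-d}$ fraction of its cells receive no key (see \cite{MM08} for this obstacle in source coding). We show that essentially all of its waste lies in the small part of the sketch that can be decoded locally. We therefore keep only the useful cells, inside a table of \cite{BFKKL22}. Changing the contents of a cell takes constant time. Creating or destroying one takes time $O(k)$, but this is needed with probability only $e^{-\Omega(d)}$. So $d=\Theta(\log k)$ suffices.

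\subsection{Preliminaries}

\paragraph{Notation.}
Logarithms are in base two. We write $\log^{(k)}$ for the $k$-fold logarithm, rounded up to $1$ if it is smaller, and we set $\log^* x=0$ for $x\le 1$. Throughout, $u=\log U$, we have $U\ge n^{1+\gamma}$ for a constant $\gamma>0$, and $n$ is sufficiently large.

\paragraph{Machine model.}
We use the cell-probe model \cite{Yao81} with cells of $w=\Theta(u)$ bits. The time of an operation is the number of cells that it reads or writes, and is at least one. Algorithms have free access to a random string $\rho$, and the operations are independent of $\rho$. Only absent keys are inserted, and only present keys are deleted. Constants may depend on $\gamma$ and on $w/u$.

\paragraph{Probabilistic tools.}
We use Marton's transportation inequality \cite{Mar86} in the following form. A random vector in $\{0,1\}^N$ with entropy $N-a$ can be coupled with a uniformly random vector so that their expected Hamming distance is at most $\sqrt{Na}$.

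We use Burkholder's inequality \cite{Bur73} in the following form. For fixed $q\ge2$, a sum of $n$ martingale differences, each with $q$-th absolute moment $O(1)$, has $q$-th absolute moment $O(n^{q/2})$.

Finally, we use a standard bound on common information (cf.\ \cite{GK73}). For any random variables $V,A,\tilde A$,
\begin{equation}\label{eq:common}
H(V)\le I(V,\tilde A;A)+H(V\mid A)\le I(A;\tilde A)+H(V\mid\tilde A)+H(V\mid A).
\end{equation}

\section{The Growing-Set Problem}

In the \defn{growing-set problem}, an \defn{encoder} receives a uniformly random sequence of $2n$ distinct keys, one per step. Let $S_i$ be the set of the first $i$ keys, and let $M_i$ be the memory after step $i$. The encoder has \defn{redundancy} $R$ if, for every $i\in[n,2n]$, the memory $M_i$ consists of the first
$$m_i=\left\lfloor\frac{\log\binom Ui+R}{w}\right\rfloor$$
cells, and $H(S_i\mid M_i,\rho)\le R$. Cells $m_{i-1}+1,\dots,m_i$ are \defn{born} in step $i$ and initially hold zero. The encoder is told $i$ and has free scratch space during a step, but only $M_i$ survives the step. Its \defn{insertion time} $t$ is its expected time per step, averaged over steps $n+1,\dots,2n$.

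A resizable table with $r$ wasted bits per key, where space means the prefix of memory in use, is an encoder with redundancy $2rn$. If it is always correct, then $H(S_i\mid M_i,\rho)=0$. By Fano's inequality, for $R\ge 2$ our definition also admits decoders that err with probability up to $R/(4nu)$.

\subsection{A simple encoder}

The following encoder, adapted from the lazy sorting scheme in \cite{LLYZ23}, shows what the lower bound must match. Let $N_0=1$, and for $1\le j<k$ let $N_j$ be $n/(\log^{(j)}n)^2$ rounded down to a power of two. Memory is a concatenation of \defn{runs}, where a level-$j$ run encodes $N_j$ keys in $\lceil\log\binom U{N_j}\rceil$ bits. In step $i$, take the largest $j$ for which $N_j$ divides $i$, and rewrite the last $N_j$ keys as a single run.

Each key is rewritten at most $k$ times, so $t=O(k)$. A key in a level-$j$ run wastes $O(\log^{(j+1)}n)$ bits. For $j<k-1$ there are fewer than $N_{j+1}$ such keys, so these levels waste $\sum_j O(n/\log^{(j+1)}n)=O(n)$ bits in total. The redundancy is therefore $O(n\log^{(k)}n)$.

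\subsection{A lower bound on insertion time}

Say that an encoder has \defn{history} at most $\eta$ if $H(M_i\mid S_i,\rho)\le\eta n$ for all $i\in[n,2n]$. Since $I(M_i;S_i\mid\rho)\ge\log\binom Ui-R$, we always have
\begin{equation}\label{eq:history}
H(M_i\mid S_i,\rho)=H(M_i\mid\rho)-I(M_i;S_i\mid\rho)\le 2R.
\end{equation}

\begin{theorem}\label{thm:lower}
Let $\epsilon\in[1/n,1]$ and $\eta\ge0$. An encoder with redundancy $R\le\epsilon nu$ and history at most $\eta$ has insertion time
$$\Omega\left(\log^+\frac1{\epsilon+\eta}+\max\left(0,\ \log^*\epsilon^{-1}-\log^*\eta\right)\right).$$
\end{theorem}

\paragraph{Windows and blocks.}
A \defn{window} consists of $N=Ls$ consecutive steps after step $n$, where $L=2^b$ and $b\ge1$. It is divided into $L$ \defn{blocks} of $s$ steps each, indexed by $\{0,1\}^b$. A block \defn{touches} a cell if the cell is probed or born during the block. Let $C$ be the number of pairs (block, cell) in which the block touches the cell. The \defn{overlap} $\Phi$ of the window is $C$ minus the number of distinct cells touched.

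A touched cell is \defn{shared} if at least two blocks of the window touch it, and is \defn{private} otherwise. There are at most $\Phi$ shared cells, and they account for at most $2\Phi$ of the $C$ pairs.

Fix a window. Let $M$ and $M'$ be the memories at its start and end, with $m$ and $m'$ cells, and let $T$ be the set of keys that it inserts. Let $\sigma$ be an independent, uniformly random ordering of the universe, and rearrange the keys within each block according to $\sigma$. This does not change the distribution of the input.

The \defn{context} $\Lambda$ consists of $\rho$, $\sigma$, the sequence of keys before the window, and the set $T$. Given $\Lambda$, the execution of the window is determined by its \defn{schedule} $\omega:T\to\{0,1\}^b$, which sends each key to its block. The schedule is uniform among the $N!/(s!)^L$ maps that give each block $s$ keys.

\paragraph{Two executions with the same endpoints.}
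We first show that half of the blocks can be given almost entirely different keys without any effect on $M'$.

\begin{lemma}\label{lem:couple}
For every $\delta>0$ there is a constant $K$ such that the following holds whenever $s\ge K$ and $Nb\ge K\eta n$. There are a fixed set $X$ of $L/2$ blocks and a second random schedule $\tilde\omega$ such that:
\begin{enumerate}
\item $(\Lambda,\tilde\omega)$ has the same distribution as $(\Lambda,\omega)$;
\item both schedules lead to the same final memory $M'$;
\item the sets $T_X=\omega^{-1}(X)$ and $\tilde T_X=\tilde\omega^{-1}(X)$ satisfy $\E|T_X\cap\tilde T_X|\le\delta N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds $N!\ge(N/e)^N$ and $s!\le e\sqrt s\,(s/e)^s$ give $H(\omega\mid\Lambda)\ge Nb-L\log(e\sqrt s)$. The context determines both $\rho$ and the final key set, so $H(M'\mid\Lambda)\le\eta n$. Let $\omega_\ell\in\{0,1\}^T$ consist of the $\ell$-th bit of each key's block index. By subadditivity,
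$$\sum_{\ell=1}^b H(\omega_\ell\mid\Lambda,M')\ge H(\omega\mid\Lambda,M')\ge Nb-L\log(e\sqrt s)-\eta n.$$
For large enough $K$, some $\ell$ therefore satisfies $H(\omega_\ell\mid\Lambda,M')\ge N-\delta^2N$. Let $X$ be the set of blocks whose $\ell$-th bit is zero.

Condition on a value of $(\Lambda,M')$. Let $\mu$ be the conditional law of $\omega_\ell$, and let $N-a$ be its entropy. By Marton's inequality, we can draw a uniform vector $z$ within expected distance $\sqrt{Na}$ of $\omega_\ell$. The bitwise complement of $z$ is also uniform, so we can draw $\tilde\omega_\ell\sim\mu$ within expected distance $\sqrt{Na}$ of that complement. Complete $\tilde\omega_\ell$ to a schedule $\tilde\omega$, using the conditional law of $\omega$ given $\Lambda$, $M'$, and its $\ell$-th bits.

The two schedules have the same law given $(\Lambda,M')$, which proves the first two claims. The vectors $\omega_\ell$ and $\tilde\omega_\ell$ agree in at most $2\sqrt{Na}$ positions in expectation. Both are balanced, so exactly half of their agreements are common zeros. Averaging over $(\Lambda,M')$ gives $\E|T_X\cap\tilde T_X|\le\sqrt{N\,\E[a]}\le\delta N$.
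\end{proof}

\paragraph{Bounding the overlap of a window.}
The next lemma is the main step.

\begin{lemma}\label{lem:window}
There is a constant $K$ such that, if $s\ge K\epsilon n$, $Nb\ge K\eta n$, and $b\le u/K$, then
$$w\,\E[\Phi]+\E[C]=\Omega(Nu).$$
\end{lemma}

\begin{proof}
Choose a constant $\alpha>0$ with $\log(U/4n)\ge\alpha u$. Since $\epsilon n\ge1$, we may apply Lemma \ref{lem:couple} with $\delta=\alpha/32$. Tildes denote quantities from the second execution, which have the same expectations as their counterparts in the first. All entropies in this proof are conditioned on $(\rho,\sigma)$.

The key sets at the two ends of the window are independent of $(\rho,\sigma)$, and each has entropy at most $R$ given its memory. Hence
\begin{equation}\label{eq:full}
H(M)\ge mw-2R\qquad\text{and}\qquad H(M')\ge m'w-2R.
\end{equation}
Let $Z$ be the set of cells born during the blocks in $X$. It is the same in both executions. Each step increases $\log\binom Ui$ by at least $\alpha u$, so for large enough $K$,
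\begin{equation}\label{eq:born}
w|Z|\ge (L/2)(s\alpha u-w)\ge\alpha Nu/4.
\end{equation}

\emph{Transcripts.} Let $P$ be the set of private cells that exist at the start of the window and are touched by a block in $X$. Define a transcript $A$ as follows. For each block in $X$, write down its set of keys. Then go through the cells that it touches, in order of first touch. For each, write a bit saying whether the cell is shared, and, unless it was born in this block, write its contents at the start of the block.

The transcript allows us to replay every block in $X$, so it is self-delimiting and need not contain addresses. It determines $T_X$, $P$, the contents of $M$ on $P$, and the contents of $M'$ on every private cell touched by a block in $X$. A cell whose contents are written down is either shared or in $P$. Using $\log\binom Us\le s(\log(eU/N)+b)$, we get
\begin{equation}\label{eq:one}
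H(A)\le\frac N2\left(\log\frac{eU}N+b+1\right)+\E[C]+w\,\E\big[|P|+2\Phi\big].
\end{equation}
The same bound holds for $\tilde A$.

\emph{The transcripts share little information.} Given the earlier keys, $T$ is a uniform $N$-subset of at least $U/2$ candidates. So \eqref{eq:full} gives $H(M,T)\ge mw-2R+N\log(U/2N)$. To specify $(M,T)$ given both transcripts, it suffices to supply the cells of $M$ outside $P\cup\tilde P$ and the keys of $T$ outside $T_X\cup\tilde T_X$. The number of such keys is $|T_X\cap\tilde T_X|$. Thus
$$H(A,\tilde A)\ge w\,\E|P\cup\tilde P|+N\log\frac U{2N}-\delta Nu-2R.$$
Combining this with \eqref{eq:one},
\begin{equation}\label{eq:mutual}
I(A;\tilde A)\le w\,\E|P\cap\tilde P|+4w\,\E[\Phi]+2\,\E[C]+N(b+4)+\delta Nu+2R.
\end{equation}

\emph{The transcripts determine many common cells.} Let $W$ consist of $P\cap\tilde P$ together with the cells of $Z$ that are private in both executions. Since $Z$ is disjoint from $P$,
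$$|W|\ge|P\cap\tilde P|+|Z|-\Phi-\tilde\Phi.$$
Let $V$ consist of the set $W$ and the contents of $M'$ on $W$. Either transcript determines $V$ once we mark which of its touched cells belong to $W$. So $H(V\mid A)$ and $H(V\mid\tilde A)$ are each at most $\E[C]$. On the other hand, $V$ and the remaining $m'-|W|$ cells determine $M'$, so \eqref{eq:full} gives $H(V)\ge w\,\E|W|-2R$.

Substitute these bounds and \eqref{eq:mutual} into \eqref{eq:common}. The terms $w\,\E|P\cap\tilde P|$ cancel, leaving
$$w|Z|\le 6w\,\E[\Phi]+4\,\E[C]+N(b+4)+\delta Nu+4R.$$
We have $b\le u/K$ and $R\le\epsilon nu\le Nu/K$. For large enough $K$, each of the last three terms is therefore at most $\alpha Nu/32$. The lemma follows from \eqref{eq:born}.
\end{proof}

\paragraph{Summing over time scales.}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By \eqref{eq:history}, we may assume that $\eta\le2\epsilon u$. Take $K\ge16$ as in Lemma \ref{lem:window}. Let $N_0$ be the largest power of two that is at most $n$, and define
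$$b_j=\max\left(1,\lceil K\eta n/N_j\rceil\right),\qquad N_{j+1}=N_j/2^{b_j}.$$
Call level $j$ \defn{usable} if $N_{j+1}\ge4K^2\epsilon n$. At a usable level, divide steps $n+1,\dots,n+N_0$ into windows of length $N_j$, with blocks of length $N_{j+1}$. Lemma \ref{lem:window} applies to these windows, since $b_j\le1+u/(2K)\le u/K$.

The expected number of probes and births in these steps is $O(tn)$. If $t$ exceeds a sufficiently small constant times $u$, then $t=\Omega(\log n)$ and we are done. Otherwise, summing Lemma \ref{lem:window} over a usable level shows that its windows have expected total overlap $\Omega(n)$.

For each cell, list its birth and its probes in time order. The overlap of a window counts the pairs of consecutive entries, over all of these lists, that lie in different blocks of that window. The blocks of one level are the windows of the next, so each pair is counted at most once overall. Hence $t=\Omega(J)$, where $J$ is the number of usable levels.

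It remains to estimate $J$. Put $x_j=n/N_j$, so that $x_0\le2$ and level $j$ is usable when $x_{j+1}\le1/(4K^2\epsilon)$. As long as $K\eta x_j\le1$, we have $x_{j+1}=2x_j$. This gives $J\ge\log\frac1{\epsilon+\eta}-O(1)$. Next, put $y_j=\max(x_j,\eta,K)$. Then
$$y_{j+1}\le2y_j\cdot2^{y_j^3}\le2^{2^{y_j}},$$
so $\log^*y_j\le\log^*\eta+2j+O(1)$. This gives $J\ge(\log^*\epsilon^{-1}-\log^*\eta)/2-O(1)$. The additive constants can be absorbed because $t\ge1$.
\end{proof}

We now restate the theorem in terms of wasted bits.

\begin{corollary}\label{cor:main}
For $r\ge1/n$, an encoder with redundancy $rn$ has insertion time $\Omega(\log^*n-\log^*r+\log^+r^{-1})$. In particular, for $k\le\log^*n$, a resizable hash table with $O(\log^{(k)}n)$ wasted bits per key has insertion time $\Omega(k)$, regardless of its query time and of whether it supports deletions.
\end{corollary}

\begin{proof}
If $r>\sqrt u$, then $\log^*r\ge\log^*n-O(1)$ and there is nothing to prove. Otherwise, apply Theorem \ref{thm:lower} with $\epsilon=\max(r/u,1/n)$ and $\eta=2r$, as \eqref{eq:history} permits. We have $\epsilon+\eta\le3r$ and $\epsilon^{-1}\ge\sqrt{\log n}$, which gives the bound.
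\end{proof}

Two other cases of Theorem \ref{thm:lower} are worth recording. First, if $\epsilon=o(1)$ and $t=O(1)$, then $\eta=\omega(1)$. Second, a \defn{strongly history-independent} table \cite{NT01}, whose memory is a function of $\rho$ and the current set, has $\eta=0$. If it is resizable, then its insertions take time $\Omega(\log\min(n,u/r))$. For polynomial universes, this bound was previously known for the slowest of the three operations \cite{LLYZ23}.

\section{A Fixed-Capacity Table with Faster Updates}

In this section we show that Corollary \ref{cor:main} does not extend to fixed-capacity tables with deletions. Let $U=n^{1+\Theta(1)}$ and $4\le k\le\log^*n$. Set $d=d_0\lceil\log k\rceil$ for a sufficiently large integer constant $d_0$.

We use two components from \cite{BFKKL22}. The first is their resizable table. It stores $n'$ keys from a universe of size $U'=\operatorname{poly}(n')$, with $v$-bit values for $v=O(\log n')$, in $\log\binom{U'}{n'}+n'v+O(n'\log^{(k)}n')$ bits with high probability. Its updates take expected amortized time $O(k)$. A query locates the slot holding a value in time $O(1)$, so a value can also be overwritten in time $O(1)$. The second component is their mini-array. A collection of mini-arrays stores $n$ entries of varying lengths $s_i=O(\log n)$ in $O(n+\sum_is_i)$ bits, with constant-time reads and writes.

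\subsection{Turning a sparse sketch into a hash table}

\paragraph{The layout.}
We keep exactly $n$ keys present at all times by adding $n$ dummy keys to the universe. An insertion first deletes a dummy, and a deletion inserts one afterwards. This changes $\log\binom Un$ by $O(n)$. The initial memory depends only on $\rho$ and can be written with $O(n)$ probes.

There are $n$ \defn{rows}, and each key $x$ has independent, uniformly random rows $h_1(x),\dots,h_d(x)$. Each key is independently \defn{coded} with probability $p$, and is \defn{plain} otherwise. We will choose $p\in[1-e^{-d/10},1]$ later. Let $G$ be the bipartite multigraph with an edge $(x,j)$ from $x$ to $h_j(x)$ for every present coded key $x$ and every $j\in[d]$. We write $\Gamma(\cdot)$ for neighborhoods.

Set $Q=\lceil2dU/n\rceil$. Except with probability $e^{-n^{\Omega(1)}}$, each row is the target of at most $Q$ pairs $(x,j)$ from the entire universe. (Otherwise the table reports failure.) Independently for each row, give these pairs distinct, uniformly random \defn{labels} in $\mathbb Z_{2Q}$. A row and a label together identify a key.

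To \defn{peel} $G$, repeatedly find a row with exactly one remaining edge and remove the key on that edge. That key \defn{owns} the row. The keys that survive are the \defn{core keys}, and they do not depend on the order of peeling. A row adjacent to a core key is a \defn{core row}, and it has at least two edges to core keys. A row that is neither core nor owned is \defn{idle}. The data structure has three parts:
\begin{itemize}
\item a table from \cite{BFKKL22} containing the plain keys;
\item a second such table, indexed by rows, which stores for each core row the sum of the labels on its edges to core keys, and for each owned row the label on its owner's edge;
\item mini-arrays storing each row's \defn{degree}, meaning its number of edges to core keys.
\end{itemize}
Idle rows have no record in the second table.

\paragraph{Implementing insertions and deletions.}
Plain keys are handled by the first table. For coded keys, note that peeling can be carried out on the stored data. A row of degree one holds a single label, which identifies a key, and that key can then be subtracted from all of its rows.

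To delete a coded key $x$, check whether it owns one of its rows, and if so, remove that record. Otherwise, subtract $x$ from the sums and degrees of its rows, and peel.

To insert a coded key $x$, we \defn{activate} it by adding it to the sums and degrees of its rows. Whenever we are about to add to an owned row, we first clear its record and schedule its owner to be activated as well. When no activations remain, we peel. An owner that was not activated has a row that no activated key touches. These owners, in their old order, therefore form the beginning of a valid peeling of the new graph, and the procedure ends with the correct core.

\subsection{Analyzing the sketch}

The analysis shows that the core is decodable as soon as it has at least as many rows as keys. This phenomenon is familiar from the thresholds for XORSAT and cuckoo hashing \cite{DM02,DGM10}. We give a direct proof, since we need polynomially small error terms and a degree $d$ that may grow. Fix the set of $n$ present keys, and let $n_c$ be the number that are coded. Except with probability $e^{-\Omega(n)}$, we have $n_c>0.9n+1$.

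\paragraph{The part outside the core.}
Call a set $Y$ of rows \defn{light} if $|\Gamma(Y)|\le|Y|$ and the subgraph induced on $Y\cup\Gamma(Y)$ is connected.

\begin{lemma}\label{lem:light}
Condition on any set of at least $0.9n$ coded keys, and let $y\le n/2$. The expected number of light sets of size $y$ is at most $ne^{-dy/5}$. The expected number whose subgraph has more edges than vertices is at most $n^{-1}e^{-dy/5}$.
\end{lemma}

\begin{proof}
Suppose that $|\Gamma(Y)|=z$, where $1\le z\le y$. Choose the rows, the keys, and one of the $y^{z-1}z^{y-1}$ spanning trees between them. The tree is present with probability at most $(d/n)^{y+z-1}$. Independently, at least $0.4n$ other keys must avoid $Y$, which has probability at most $e^{-0.4dy}$. The expected count is thus at most
$$\left(\frac{en}y\right)^y\left(\frac{en}z\right)^z y^{z-1}z^{y-1}\left(\frac dn\right)^{y+z-1}e^{-0.4dy}\le n(ed)^{2y}e^{-0.4dy}.$$
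The same bound holds for $z=0$, which forces $y=1$. If there are more edges than vertices, then two further edges from the chosen keys land in $Y$. This multiplies the bound by at most $(dy\cdot y/n)^2$. Both claims follow by summing over $z$ and taking $d_0$ large.
\end{proof}

Group the non-core rows into \defn{clusters}, by joining two of them whenever they have a common neighbor. For a present key $x$, let $Y_x$ be the union of those clusters of $G-x$ that contain one of $h_1(x),\dots,h_d(x)$.

\begin{lemma}\label{lem:local}
The expected number of non-core rows is $O(ne^{-d/5})$, and $\E|Y_x|^q=O(e^{-d/6})$ for each fixed $q\ge1$. The cores of $G$ and $G-x$ differ only in rows of $Y_x$ and in at most $|Y_x|+1$ keys. The same bound holds for the number of keys activated or peeled when $x$ is inserted or deleted.
\end{lemma}

\begin{proof}
Consider either $G$ or $G-x$. The probability that some $0.4n$ coded keys all avoid some $n/4$ rows is at most $4^n(3/4)^{0.4dn}$. So, except with probability $e^{-\Omega(n)}$, every set of at least $n/4$ rows has more than $n/2$ neighbors.

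During peeling, consider the set of rows with no remaining edges. Each of its neighbors owns one of its rows, so it has no more neighbors than rows. It starts with no neighbors at all, and it gains at most $d$ rows at a time. It therefore never reaches size $n/4$. The same ownership argument shows that every cluster is light.

By Lemma \ref{lem:light}, the expected number of non-core rows is at most $\sum_y yne^{-dy/5}+ne^{-\Omega(n)}=O(ne^{-d/5})$. The rows of $x$ are uniform and independent of $G-x$, so
$$\E|Y_x|^q\le d^q\sum_{y\ge1}y^{q+1}e^{-dy/5}+n^qe^{-\Omega(n)}=O(e^{-d/6}).$$

Finally, the core of $G-x$ is contained in the core of $G$. The keys adjacent to a cluster that $x$ avoids can be peeled in $G$ just as in $G-x$, and a chain of activations from $x$ never reaches such a cluster. So only $x$ and the at most $|Y_x|$ other neighbors of $Y_x$ are affected.
\end{proof}

\paragraph{Choosing the load.}
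Let $D$ be the number of idle rows. The \defn{surplus} $\Delta=n-D-n_c$ is the number of core rows minus the number of core keys. The two tables together hold $(n-n_c)+(n-D)=n+\Delta$ records.

\begin{lemma}\label{lem:load}
There is a $p\in[1-e^{-d/10},1]$ for which $n^{2/3}\le\Delta\le3n^{2/3}$ with probability $1-n^{-\omega(1)}$.
\end{lemma}

\begin{proof}
The expectation of $\Delta$ is continuous in $p$ and does not depend on which keys are present. At $p=1$ it is at most zero. At $p=1-e^{-d/10}$, Lemma \ref{lem:local} shows that it is at least $ne^{-d/10}-O(ne^{-d/5})>2n^{2/3}$. Choose $p$ so that $\E[\Delta]=2n^{2/3}$.

Expose the coin and rows of each key in turn. By Lemma \ref{lem:local}, resampling one key changes $\Delta$ by an amount whose $q$-th absolute moment is $O(1)$, so the same holds for the differences of the resulting Doob martingale. Burkholder's inequality gives $\Pr[|\Delta-\E\Delta|>n^{2/3}]=O(n^{-q/6})$ for every fixed $q\ge 2$.
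\end{proof}

\paragraph{Recovering the keys.}
Fix an integer constant $c$ with $(U/n)^c\ge n^3U$. We take $d_0$ to be large compared with $c$.

\begin{lemma}\label{lem:hall}
With probability $1-O(1/n)$, every set $X$ of coded keys satisfies $|\Gamma(X)|\ge|X|$, and every such set with $c|X|\le3n/4$ satisfies $|\Gamma(X)|\ge c|X|$.
\end{lemma}

\begin{proof}
For $a\in\{1,c\}$ and $as\le3n/4$, the probability that some $s$ keys have at most $as$ neighbors is at most
$$\binom ns\binom n{as}\left(\frac{as}n\right)^{ds}\le\left(ae^{a+1}\left(\frac{as}n\right)^{d-a-1}\right)^s.$$
These bounds sum to $O(1/n)$. This proves the second claim, and the first claim for $|X|\le3n/4$. By Lemmas \ref{lem:light} and \ref{lem:load}, we may also assume that $\Delta\ge0$ and that the subgraph of every light set of size at most $n/2$ has at most one cycle.

Suppose that a larger set $X$ has $|\Gamma(X)|<|X|$. Let $Y$ be the set of rows outside $\Gamma(X)$. Since $X$ has a subset of size $\lfloor 3n/4\rfloor$, we have $|Y|\le n/2$. Since $\Gamma(Y)$ avoids $X$,
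$$|Y|-|\Gamma(Y)|\ge(n-|\Gamma(X)|)-(n_c-|X|)>n-n_c.$$
The left side is additive over the connected components of $Y\cup\Gamma(Y)$, and only light components contribute positively.

Consider a light component. Its owned rows have distinct owners, all of which lie in the component. Suppose that it has $y$ core rows, adjacent to $z$ core keys. These $y+z$ vertices span at least $2y$ edges and contain at most one cycle, so $y\le z$. The component thus contributes at most its number of idle rows. Summing gives $D>n-n_c$, which contradicts $\Delta\ge0$.
\end{proof}

\begin{lemma}\label{lem:decode}
With probability $1-O(1/n)$, only one set of $n$ keys is consistent with the memory.
\end{lemma}

\begin{proof}
The memory determines the plain keys, and hence $n_c$. It also determines the owners, and hence each row's label sum over all present coded keys. Any other consistent set is obtained by replacing a set $X$ of $s\ge1$ coded keys with $s$ absent keys, without changing these sums.

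Fix the rows and coins of all keys so that Lemma \ref{lem:hall} holds, and fix such a replacement. Each row in $\Gamma(X)$ has a label that appears in the old sum but not in the new one. Given the row's other labels, this label is uniform over at least $Q$ values. Rows are labeled independently, so all of the sums are preserved with probability at most $Q^{-|\Gamma(X)|}$.

There are at most $\binom ns\binom Us$ replacements of size $s$. If $cs\le3n/4$, they contribute probability at most $(nU/Q^c)^s\le n^{-2s}$. Otherwise, they contribute at most
$$\left(\frac{e^2nU}{s^2Q}\right)^s\le\left(\frac{e^2c^2}{d}\right)^s\le2^{-s}.$$
The sum over all $s$ is $O(1/n)$.
\end{proof}

\paragraph{Time and space.}
An update to a plain key takes time $O(k)$, and a given key is plain with probability at most $e^{-d/10}$. An update to a coded key $x$ with $Y_x=\emptyset$ only reads and overwrites $O(d)$ existing records and degrees, which takes time $O(d)$. If $Y_x\ne\emptyset$, the update performs $O(d|Y_x|)$ table operations. By Lemma \ref{lem:local}, the expected amortized time is
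$$O\left(d+ke^{-d/10}+dke^{-d/6}\right)=O(\log k).$$

Each row record has a value of $\log(U/n)+O(\log d)$ bits, and the set of row indices has an optimal encoding of $O(n)$ bits. With high probability, the number $n_p$ of plain keys is at least $\Delta\ge n^{2/3}$, so the guarantees of \cite{BFKKL22} apply to both tables. The plain keys satisfy $\log\binom U{n_p}\le n_p\log(U/n)+O(n)$. The degrees sum to at most $dn$, so by concavity they occupy $O(n\log d)$ bits. By Lemma \ref{lem:load}, the total space is, with high probability,
$$(n+\Delta)\log\frac Un+O\left(n\log d+n\log^{(k)}n\right)\le\log\binom Un+O\left(n\log\log k+n\log^{(k)}n\right).$$

A query reads the whole memory and finds all consistent sets. It answers if there is only one, and reports failure otherwise. Together with Lemma \ref{lem:decode}, this proves our second result.

\begin{theorem}\label{thm:upper}
Let $U=n^{1+\Theta(1)}$ and $4\le k\le\log^*n$. In the cell-probe model, there is a table of capacity $n$ whose insertions and deletions take expected amortized time $O(\log k)$. At any given moment, with high probability in $n$, it uses
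$$\log\binom Un+O\left(n\log^{(k)}n+n\log\log k\right)$$
bits. A query reads the entire table, never answers incorrectly, and reports failure with probability $O(1/n)$.
\end{theorem}

\end{document}
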